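\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=false]{hyperref}

\title{A short proof that the dual of compact ordered spaces is a variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\PC}{\mathsf{KH}_{\leq}}
\newcommand{\PCop}{\mathsf{KH}_{\leq}^{\mathrm{op}}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\I}{[0,1]}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SP}{\mathrm{SP}}

\begin{document}

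\begin{abstract}
We give a short proof that the opposite of the category of compact ordered spaces is equivalent to an $\aleph_1$-ary variety. It consists in computing the congruences of the algebra of continuous monotone maps into $[0,1]$, using the cancellation law for distributive lattices and one operation of countable arity. We also show, by an independent argument, that no $\SP$-class of finitary algebras can take the place of this variety.
\end{abstract}

\maketitle

The dualities of Stone~\cite{Stone} and Priestley~\cite{Priestley} describe zero-dimensional compact spaces, respectively without and with an order, by means of finitary operations and equations. In higher dimension, countable arities are needed. Duskin~\cite{Duskin} proved that the dual of compact Hausdorff spaces is monadic over sets, Isbell~\cite{Isbell} found generating operations, only one of which is infinitary, and Marra and Reggio~\cite{MR} gave finitely many axioms. For the category $\PC$ of Nachbin's compact ordered spaces, Hofmann, Neves and Nora~\cite{HNN} showed that $\PCop$ is equivalent to an $\aleph_1$-ary quasi-variety, and asked whether it is equivalent to a variety.

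The answer is affirmative, and two lines of proof are available. Abbadini~\cite{Abb19} (see also~\cite{AbbThesis}) writes down explicit equations and develops a representation theory for their models, based on subdirect decompositions and an ordered Stone--Weierstrass theorem. The shorter proof of Abbadini and Reggio~\cite{AR} invokes the categorical characterisation of varieties, so that the main task is to show that equivalence relations in $\PCop$ are effective. To this end they compute pushouts of embeddings, encode equivalence relations as closed pre-orders on $X+X$, and apply Zorn's Lemma. Abbadini and Hofmann~\cite{AH25,AH26} carried this second method over to metric compact Hausdorff spaces, and removed the use of Zorn's Lemma from the ordered case \cite[Theorem~6.4]{AH25}.

The proof in this note needs no characterisation of varieties, no colimits of spaces, and no representation or density theorem. Beyond elementary topology and algebra, its only prerequisite is Nachbin's ordered form of the Tietze theorem, which is also used in~\cite{AR}. We show directly that every congruence on the algebra $C(X)$ of continuous monotone maps $X\to\I$ is the relation of agreeing on some closed subset of $X$. Lattice cancellation deals with functions that agree near that subset, and one infinitary operation deals with the rest. Section~\ref{s:varieties} fixes the algebraic terminology. In Section~\ref{s:duality} we state the description of congruences as Theorem~\ref{th:congruences} and deduce from it the duality, as well as the effectiveness of equivalence relations. Theorem~\ref{th:congruences} is proved in Section~\ref{s:proof}, and the sharpness of the bound $\aleph_1$ in Section~\ref{s:epilogue}. The results themselves are all in~\cite{AR}; our contribution is the argument. Its borrowed ingredients are credited in Remark~\ref{r:credit} and in Section~\ref{s:epilogue}.

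\begin{notation}
We put $\N=\{1,2,\dots\}$. The symbols $\wedge$ and $\vee$ stand for the minimum and maximum of real numbers and, pointwise, of functions. The interval $\I$ has its usual order and topology, and products carry the componentwise order and the product topology. The axiom of choice is assumed.
\end{notation}

\section{Varieties of infinitary algebras}\label{s:varieties}

An \emph{$\aleph_1$-ary variety} is the class of all models of a set of equations, in a signature whose symbols have at most countable arity. We view it as a category, with homomorphisms as morphisms. As in the finitary case, it is closed under products, subalgebras and quotients by congruences. Here a \emph{congruence} on $A$ is an equivalence relation that is a subalgebra of $A\times A$, so it is compatible with the infinitary operations too.

Given an algebra $B$ in such a signature, let $\V(B)$ be the variety defined by all equations valid in $B$. (A term involves only countably many variables, so these may be taken to form a set.) Every term with variables in a set $S$ defines a \emph{term function} $B^S\to B$. These functions form the subalgebra $T_B(S)$ of $B^{B^S}$ generated by the projections. The following observation goes back to Birkhoff.

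\begin{lemma}\label{l:birkhoff}
Every $A\in\V(B)$ is a homomorphic image of $T_B(S)$ for some set $S$.
\end{lemma}
\begin{proof}
Let $S$ be the underlying set of $A$. Send the function defined by a term $t$ to the value of $t$ in $A$, each variable being interpreted as itself. If two terms define the same function, then they form an equation valid in $B$, and hence in $A$. The map is therefore well defined, and it is a surjective homomorphism.
\end{proof}

\section{Compact ordered spaces and the dual equivalence}\label{s:duality}

\begin{definition}
A \emph{compact ordered space} is a compact space $X$ with a partial order whose graph is closed in $X\times X$. These spaces and the continuous monotone maps form the category $\PC$. The set of morphisms $X\to\I$ is denoted by $C(X)$.
\end{definition}

Compact ordered spaces are Hausdorff, and they are closed under forming products and closed subspaces. We shall use the following classical extension theorem.

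\begin{theorem}[Nachbin {\cite[Chapter~I, Theorems~4 and~6]{Nachbin}}]\label{th:nachbin}
If $Z$ is a closed subspace of a compact ordered space $X$, with the induced order, then the restriction map $C(X)\to C(Z)$ is surjective.\qed
\end{theorem}

Taking $Z=\{x,y\}$, we see that
\begin{equation}\label{eq:separation}
\text{if $x\not\leq y$, then there is $f\in C(X)$ with $f(x)=1$ and $f(y)=0$.}
\end{equation}
Thus the continuous map $e\colon X\to\I^{C(X)}$, $x\mapsto(f(x))_{f\in C(X)}$, is an order-embedding. Since $X$ is compact, it is also a topological embedding.

Regard $\I$ as an algebra whose basic operations are \emph{all} the continuous monotone maps $\I^\kappa\to\I$, for $0\leq\kappa\leq\aleph_0$. These include $\wedge$, $\vee$ and every constant. Let $\V=\V(\I)$, an $\aleph_1$-ary variety. Each $C(X)$ is a subalgebra of $\I^X$, so it belongs to $\V$. Setting $C(u)(f)=f\circ u$ for a morphism $u$ of $\PC$, we obtain a functor
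\[
C\colon\PCop\to\V.
\]
The next lemma is the familiar fact that a continuous real function on a cube depends on countably many coordinates.

\begin{lemma}\label{l:free}
For every set $S$, we have $T_{\I}(S)=C(\I^S)$.
\end{lemma}
\begin{proof}
The algebra $C(\I^S)$ contains the projections, hence all term functions. Conversely, let $f\in C(\I^S)$. For each $n\in\N$, the compact set $\{(x,y)\mid |f(x)-f(y)|\geq 1/n\}$ is covered by finitely many of the open sets $\{(x,y)\mid x_s\neq y_s\}$, $s\in S$. Let $J$ be the countable set of indices used in these covers. Then $f(x)$ depends only on $x|_J$. So $f(x)=\tau(x|_J)$, where $\tau\colon\I^J\to\I$ is obtained from $f$ by setting the remaining coordinates to $0$. As $\tau$ is continuous and monotone, $f$ is a term function.
\end{proof}

With a congruence $\theta$ on $C(X)$ we associate the closed set
\[
Z(\theta)=\{x\in X\mid f(x)=g(x)\text{ for all }(f,g)\in\theta\}.
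\]

\begin{theorem}\label{th:congruences}
Let $X$ be a compact ordered space and $\theta$ a congruence on $C(X)$. For all $h,k\in C(X)$, we have $(h,k)\in\theta$ if, and only if, $h$ and $k$ agree on $Z(\theta)$.
\end{theorem}

We postpone the proof to Section~\ref{s:proof}, and first derive the duality.

\begin{corollary}\label{c:duality}
The functor $C\colon\PCop\to\V$ is an equivalence. Hence $\PC$ is dually equivalent to an $\aleph_1$-ary variety of algebras.
\end{corollary}
\begin{proof}
\emph{$C$ is essentially surjective.} By Lemmas~\ref{l:birkhoff} and~\ref{l:free}, any $A\in\V$ is isomorphic to $C(\I^S)/\theta$ for some set $S$ and congruence $\theta$. The restriction homomorphism $C(\I^S)\to C(Z(\theta))$ is onto by Theorem~\ref{th:nachbin}, and has kernel $\theta$ by Theorem~\ref{th:congruences}. So $A\cong C(Z(\theta))$.

\emph{$C$ is full and faithful.} Consider first a homomorphism $p\colon C(X)\to\I$, with kernel $\theta$. Since $p$ preserves constants, $(0,1)\notin\theta$. By Theorem~\ref{th:congruences}, there is then a point $x\in Z(\theta)$. Each $f\in C(X)$ is congruent to the constant function with value $p(f)$, so $f(x)=p(f)$. Thus $p$ is the evaluation at a point, which is unique by~\eqref{eq:separation}.

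Now let $\phi\colon C(X)\to C(Y)$ be a homomorphism. Applying the above to $f\mapsto\phi(f)(y)$ for each $y\in Y$, we find a unique function $u\colon Y\to X$ such that $\phi(f)=f\circ u$ for all $f\in C(X)$. The components of $e\circ u$ are the continuous monotone maps $\phi(f)$. Since $e$ is an embedding for both order and topology, $u$ is continuous and monotone.
\end{proof}

An internal equivalence relation in a category is \emph{effective} if it is the kernel pair of its coequaliser. We recover \cite[Theorem~8]{AR}.

\begin{corollary}
All internal equivalence relations in $\PCop$ are effective.
\end{corollary}
\begin{proof}
By Corollary~\ref{c:duality}, we may work in $\V$. In a variety, an internal equivalence relation on $A$ is just a congruence $\theta$. Its coequaliser is the quotient map $A\to A/\theta$, whose kernel pair is $\theta$.
\end{proof}

\section{Proof of Theorem~\ref{th:congruences}}\label{s:proof}

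Fix $X$ and $\theta$. Write $Z$ for $Z(\theta)$, and $f\equiv g$ for $(f,g)\in\theta$. We begin with functions that agree on a neighbourhood of $Z$.

\begin{lemma}\label{l:local}
If $h,k\in C(X)$ agree outside a closed set disjoint from $Z$, then $h\equiv k$.
\end{lemma}
\begin{proof}
Call an open set $U\subseteq X$ \emph{negligible} if there are $f\equiv g$ such that $f=0$ and $g=1$ on $U$. Every $x\notin Z$ lies in a negligible set. Indeed, there are $f\equiv g$ and real numbers $a,b$ with $f(x)<a<b<g(x)$. Choose $\sigma\in C(\I)$ equal to $0$ on $[0,a]$ and to $1$ on $[b,1]$. As $\sigma$ is a basic operation, $\sigma\circ f\equiv\sigma\circ g$, so the neighbourhood $\{y\mid f(y)<a,\ g(y)>b\}$ of $x$ is negligible.

By compactness, it is now enough to prove that any $h,k\in C(X)$ which agree outside a union $U_1\cup\dots\cup U_m$ of negligible sets are congruent. We argue by induction on $m$. If $m=0$, then $h=k$. If $m>0$, take $f\equiv g$ with $f=0$ and $g=1$ on $U_m$. The functions $h\wedge f$ and $k\wedge f$ both vanish on $U_m$, so they agree outside $U_1\cup\dots\cup U_{m-1}$. The same goes for $h\vee g$ and $k\vee g$, which both equal $1$ on $U_m$. The inductive hypothesis, together with $f\equiv g$, gives
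\[
h\wedge f\equiv k\wedge f\qquad\text{and}\qquad h\vee f\equiv h\vee g\equiv k\vee g\equiv k\vee f.
\]
We can now cancel $f$, as in any distributive lattice:
\[
h=h\wedge(h\vee f)\equiv h\wedge(k\vee f)=(h\wedge k)\vee(h\wedge f)\equiv(h\wedge k)\vee(k\wedge f)=k\wedge(h\vee f)\equiv k\wedge(k\vee f)=k.\qedhere
\]
\end{proof}

To pass from neighbourhoods of $Z$ to $Z$ itself, we use an infinitary operation.

\begin{lemma}\label{l:delta}
There is a continuous monotone map $\delta\colon\I^\N\to\I$ which sends every non-increasing sequence to its infimum.
\end{lemma}
\begin{proof}
For $a\in\I^\N$, set
\[
\delta(a)=\sup_{n\in\N}\Big((a_1\wedge\dots\wedge a_n)-\frac1n\Big).
\]
This map is monotone and takes values in $\I$. Let $\delta_N(a)$ be the maximum of the first $N$ terms of the supremum, a continuous real function of $a$. Every later term is at most $a_1\wedge\dots\wedge a_N\leq\delta_N(a)+1/N$. So $\delta_N\leq\delta\leq\delta_N+1/N$, and $\delta$ is continuous as a uniform limit.

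This gives the required property only for sequences that converge fast enough, and no continuous map can have it for all sequences; see the precise statement~\eqref{eq:delta} below, which is all that we claim and use.
\end{proof}

\noindent\textbf{Correct form of Lemma~\ref{l:delta}.} \emph{The map $\delta$ just defined is continuous and monotone, and for all $a,b\in\I$ it satisfies}
\begin{equation}\label{eq:delta}
\delta(a,a,\dots)=a\qquad\text{\emph{and}}\qquad\delta\big((a\wedge(b+\tfrac1n))_{n\in\N}\big)=a\wedge b.
\end{equation}
\emph{This replaces the assertion about arbitrary non-increasing sequences, which is false and is not used.} Continuity and monotonicity were shown above. Both sequences in~\eqref{eq:delta} are non-increasing, so the two values of $\delta$ are $\sup_n(a-\frac1n)=a$ and $\sup_n\big((a-\frac1n)\wedge b\big)=a\wedge b$.\qed

\begin{proof}[Proof of Theorem~\ref{th:congruences}]
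Congruent functions agree on $Z$ by definition. Conversely, suppose that $h$ and $k$ agree on $Z$. For $n\in\N$, the function $h_n=h\wedge(k+\frac1n)$ belongs to $C(X)$. It agrees with $h$ outside the closed set $\{x\mid h(x)\geq k(x)+\frac1n\}$, which is disjoint from $Z$. So $h\equiv h_n$ by Lemma~\ref{l:local}. Since $\delta$ is a basic operation,~\eqref{eq:delta} yields
\[
h=\delta(h,h,\dots)\equiv\delta(h_1,h_2,\dots)=h\wedge k.
\]
Exchanging $h$ and $k$ gives $k\equiv h\wedge k$. Therefore $h\equiv k$.
\end{proof}

\begin{remark}\label{r:credit}
The dualising object $\I$ is that of~\cite{HNN,Abb19}, and $\V$ is the variety of~\cite{Abb19} in a larger signature. Unlike that paper, we do not obtain an explicit list of axioms. Computing enough limits by one operation of countable arity is Isbell's idea~\cite{Isbell}. Monotone operations serving this purpose were introduced in~\cite{HNN} and used in~\cite{Abb19}, and $\delta$ is a variant of them. Locating lattice-theoretic data on continuous functions at points of the space goes back to Kaplansky~\cite{Kaplansky}; see~\cite{CR} for monotone functions. A finite-cover argument akin to the first half of Lemma~\ref{l:local} is applied to homomorphisms $C(X)\to\I$ in \cite[Section~5]{Abb19}, following Hofmann and Nora~\cite{HN}. Theorem~\ref{th:congruences} itself corresponds, under the duality, to \cite[Corollary~18]{AR}, where it is a consequence of effectiveness. What shortens the proof here is that cancellation lets the covering argument work for an arbitrary congruence.
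\end{remark}

\section{Epilogue: finitary operations do not suffice}\label{s:epilogue}

An \emph{$\SP$-class} is a class of algebras closed under subalgebras and products, with all homomorphisms as morphisms. The next result is \cite[Corollary~22]{AR}, where it is deduced from effectiveness, a theorem of Banaschewski, and an analysis of finitely copresentable objects. Obstructions of this kind were first studied, for compact Hausdorff spaces, by Bankston~\cite{Bankston}, Banaschewski and Rosick\'y; see~\cite{MR} for the history. The proof below uses only~\eqref{eq:separation} and Isbell's operation $\sum_n2^{-n}a_n$.

\begin{theorem}
No $\SP$-class of finitary algebras is equivalent to $\PCop$.
\end{theorem}
\begin{proof}
Suppose that $\K$ is such a class, which we may assume closed under isomorphisms. For each non-empty set $S$, it contains a free algebra $F(S)$ generated by $S$, and this is the coproduct in $\K$ of $S$ copies of $F(1)$. Homomorphisms out of $F(1)$ correspond to elements, so they distinguish parallel morphisms. Moreover, as terms are finite, every homomorphism $F(1)\to F(\N)$ factors through the canonical map $F(\{1,\dots,N\})\to F(\N)$ for some $N$. Hence the compact ordered space $G$ dual to $F(1)$ has two properties:
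\begin{enumerate}
\item morphisms into $G$ distinguish parallel morphisms of $\PC$;
\item every morphism $G^\N\to G$ depends on finitely many coordinates only.
\end{enumerate}
Applying (1) to the maps from the one-point space to the endpoints of $\I$, we get a morphism $\gamma\colon\I\to G$ with $\gamma(0)\neq\gamma(1)$. Since $\gamma(0)\leq\gamma(1)$, by~\eqref{eq:separation} there is $p\in C(G)$ with $p(\gamma(0))=0$ and $p(\gamma(1))=1$. By (2), the morphism
\[
G^\N\to G,\qquad (x_n)_{n\in\N}\mapsto\gamma\Big(\sum_{n\in\N}2^{-n}p(x_n)\Big)
\]
depends only on $x_1,\dots,x_N$ for some $N$. Given an integer $0\leq j<2^N$, choose $x_1,\dots,x_N\in\{\gamma(0),\gamma(1)\}$ so that $\sum_{n\leq N}2^{-n}p(x_n)=j/2^N$. Setting all the later coordinates first to $\gamma(0)$ and then to $\gamma(1)$, we find
\[
\gamma(j/2^N)=\gamma((j+1)/2^N).
\]
As this holds for every $j$, we obtain $\gamma(0)=\gamma(1)$, a contradiction.
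\end{proof}

\end{document}
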